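\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Log}{Log}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

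\title{Simplicial formulas for the Chern-Simons invariant\\ for all reductive groups and all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The invariant of Chern and Simons \cite{cs}, in the form given by Cheeger and Simons \cite{chs}, depends on a Lie group $G$ with finitely many components and on a class $\lambda\in H^4(BG,\Z)$ called the level. It assigns an element of $\C/\Z$ to each flat $G$-bundle over a closed oriented 3-manifold. R. Dijkgraaf and E. Witten \cite{dw} showed that this is the natural generality for the theory. They also observed that for finite $G$ the invariant is the sum, over the tetrahedra of a triangulation, of the values of a 3-cocycle.

For non-abelian groups of positive dimension, such sums involve dilogarithms. After the work of J. Dupont \cite{du}, exact formulas were found by W. Neumann for $\mathrm{PSL}(2,\C)$ \cite{ne} and by Dupont, S. Goette and C. Zickert for $\SL(2,\C)$ \cite{dz,gz}. J. March\'e \cite{ma} proved such a formula by cutting the Chern-Simons integral into polyhedra. He treats holonomies which lift to $\SL(2,\C)$ and are triangular on the boundary, and he mentions complex hyperbolic geometry as a case to be done. D. Freed and A. Neitzke \cite{fn} gave another geometric proof in rank one. S. Garoufalidis, D. Thurston and Zickert \cite{gtz} treated boundary-unipotent representations in $\SL(n,\C)$ and $\SL(n,\C)/\pm1$. Finally, A. Goncharov and O. Kislinskyi \cite{gk} constructed a cocycle for the second motivic Chern class of any split simply connected simple group.

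In this article we remove the hypotheses on the group, the level and the bundle. Let $G$ be any complex reductive group, \emph{not necessarily connected}, and let $\lambda$ be any level. Theorem \ref{main} computes the invariant of every flat $G$-bundle, trivializable or not, by an exact formula in $\C/\Z$ of the shape
$$CS=\sum_{\text{tetrahedra}}\pm\big(\text{dilogarithms}+\text{linear term}+\kappa\big)+\sum_{\text{faces}}\text{quadratic term}.$$
The dilogarithms have integer coefficients and their arguments are rational functions of four flags. The linear and quadratic terms are explicit expressions in logarithms. The manifold may have boundary of any genus, with holonomy in a Borel subgroup, and any triangulation can be used after at most one barycentric subdivision.

The level enters through its quadratic form and through a finite table $(\ep,\kappa)$ indexed by the components of $G$. We determine exactly which tables occur: they are the solutions of two explicit cocycle equations. For connected $G$ the table is zero, and for finite $G$ it is the cocycle of Dijkgraaf and Witten. By complexification the theorem covers all compact Lie groups, and by passing to the reductive quotient it covers all complex linear algebraic groups. For $\PGL(n,\C)$ the formula can be written with $\binom{n+1}{3}$ dilogarithms per tetrahedron, and its total weight is then minimal. In particular four dilogarithms suffice for holonomies in $\mathrm{PU}(2,1)$, whether or not they lift to $\mathrm{SU}(2,1)$. For the other simple groups we are within a factor 3 of the minimum, which we do not determine.

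The proof keeps from \cite{ma} the boundary conditions, the polyhedral decomposition, and the idea of finding the contribution of a tetrahedron from its derivative and its constant term from the 5-term relation. Since the bundle has no trivialization in general, explicit connections are replaced by a normal form of the universal invariant on the nerve of $G$. The algebra comes from the Heisenberg group of Matsumoto and Brylinski-Deligne \cite{mat,bd}, in which we keep track of each use of the Steinberg relation. For simply connected groups the resulting identity (Proposition \ref{symbol}) is of the same kind as the one in \cite{gk}, and our exchanges are the moves behind the cluster mutations of \cite{fz,gs}. The view of the dilogarithm as a map between line bundles is that of \cite{fg,fn}.

Section 2 defines the invariant. Section 3 attaches coordinates and cross-ratios to a tetrahedron of flags. In Section 4 we put the universal invariant in normal form on edges, triangles and tetrahedra. Section 5 describes the data carried by a triangulation. Section 6 contains the main theorem, the 5-term relation, the count of dilogarithms and some examples.

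\section{Generalities on the Chern-Simons functional}

\subsection{Groups and levels}
Let $G$ be a complex reductive algebraic group with identity component $G^\circ$, and put $\Gamma=G/G^\circ$. We fix a pinning of $G^\circ$: opposite Borel subgroups $B=TU$ and $TU_-$, and a morphism $\varphi_i:\SL(2,\C)\to G^\circ$ for each simple root $\alpha_i$.

A \emph{logarithm} of $z\in\C^*$ will mean a number $u$ with $e^{2i\pi u}=z$. The \emph{standard} logarithm of $z>0$ is $\ln z/2i\pi$. We identify $Y=\ker(\exp:\ft\to T)$ with the cocharacter lattice by $y(e^{2i\pi u})=\exp(uy)$, and we view characters of $T$ as integral linear forms on $Y$.

A level $\lambda\in H^4(BG,\Z)$ determines a $G$-invariant symmetric bilinear form on the Lie algebra, such that $-\frac12\la F\wedge F\ra$ represents $\lambda$ over $\C$. For $\SL(n,\C)$ and $\lambda=c_2$ it is $-\frac{1}{4\pi^2}\mathrm{Tr}(XX')$. Restricting $\lambda$ to cocharacters shows that $Q(y)=\frac12\la y,y\ra$ is an integer for $y\in Y$. Put $d_i=Q(\alpha_i^\vee)$. By invariance,
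$$\la y,\alpha_i^\vee\ra=d_i\,\alpha_i(y),\qquad \la\fb,\mathfrak u\ra=0 .$$
We fix an integral bilinear form $b$ on $Y$ with $b(y,y)=Q(y)$. Thus $\la y,y'\ra=b(y,y')+b(y',y)$.

Each $\gamma\in\Gamma$ has a representative $\iota(\gamma)\in G$ which preserves the pinning; we take $\iota(1)=1$. In this way $\Gamma$ acts on $G^\circ$, on $Y$ and on the indices $i$. Choose $\zeta(\gamma,\gamma')\in\ft$, equal to zero if $\gamma$ or $\gamma'$ is trivial, such that
$$\iota(\gamma\gamma')=\iota(\gamma)\iota(\gamma')\exp\zeta(\gamma,\gamma').$$
The element $\exp\zeta$ is central in $G^\circ$. Hence $\alpha_i(\zeta)\in\Z$ and $w_0\zeta\equiv\zeta$ modulo $Y$, where $w_0$ is the longest element of the Weyl group. We also need the integral alternating forms
$$b_\gamma(y,y')=b(\gamma y,\gamma y')-b(y,y').$$

\subsection{Definition and boundary conditions}\label{def}
Cheeger and Simons attach a number $\hat\lambda(A)\in\C/\Z$ to any $G$-connection $A$ over a closed oriented 3-manifold. If $A$ and $A'$ are connections on the same bundle and $F_s$ is the curvature of $A'+s(A-A')$, then
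\begin{equation}\label{trans}
\hat\lambda(A)-\hat\lambda(A')=-\int_0^1\Big(\int\la (A-A')\wedge F_s\ra\Big)\dd s .
\end{equation}
On a trivial bundle $\hat\lambda(A)$ is the integral of $cs(A)=-\frac12\la A\wedge\dd A\ra-\frac16\la A\wedge[A\wedge A]\ra$.

Let $\tilde B=\ft\ltimes U$ be the universal cover of $B$ and $\mu:\tilde B\to\ft$ the projection. Let $P$ be a flat $G$-bundle over a compact oriented 3-manifold $M$. A \emph{boundary structure} is a flat $\tilde B$-bundle $\tilde P$ over $\partial M$ with a flat equivariant map $\tilde P\to P|_{\partial M}$. For $\SL(2,\C)$ this is a pair $(s,l)$ in the sense of \cite{ma}.

Since $\tilde B$ is contractible, $\tilde P$ has a section, in which the connection is a $\fb$-valued form on $\partial M$. Extend this form to a $\fb$-valued form $A''$ on a manifold $M'$ with $\partial M'=-\partial M$, glue, and set
$$CS(P,\tilde P)=\hat\lambda(M\cup M')-\int_{M'}cs(A'').$$
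By additivity this does not depend on $(M',A'')$. A change of section $r:\partial M\to\tilde B$ extends to $M'$. It modifies the integral by $\pm\frac12\int_{\partial M}\la A''\wedge\dd\mu(r)\ra$, which vanishes because the $\ft$-component of $A''$ is closed on $\partial M$. So $CS(P,\tilde P)\in\C/\Z$ is well defined. If the section extends to a trivialization of $P$, it equals $\frac1{12}\int_M\la A\wedge[A\wedge A]\ra$, the functional of \cite{ma}. Removing a ball from $M$ does not change the invariant, so the closed case is included in the case with boundary.

\subsection{The functional on the nerve}\label{nerve}
Let $\cN_k=G\backslash G^{k+1}$ be the space of $k$-simplices $g=(g_0,\dots,g_k)$. We write $\partial_j$ for the face maps, $\delta=\sum(-1)^j\partial_j^*$, and $g_{jl}=g_j^{-1}g_l$. The class of $g_{jl}$ in $\Gamma$ is $\gamma_{jl}$, and $\zeta_{jkl}=\zeta(\gamma_{jk},\gamma_{kl})$. Associativity in $G$ gives
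\begin{equation}\label{zeta}
\gamma_{23}(\zeta_{123}-\zeta_{023}+\zeta_{013})\equiv\zeta_{012}\pmod Y .
\end{equation}

The spaces $\Delta^k\times\cN_k$ glue to a model of $BG$. The universal bundle carries the connection which reads $\sum_j\phi_j\,g_{jl}^{-1}\dd g_{jl}$ in the frame $g_l$, the $\phi_j$ being barycentric coordinates. The integral of $-\frac12\la F\wedge F\ra$ over $\Delta^k$ is $-\chi(g_{01})$ for $k=1$, is $\Omega(g_{01},g_{12})$ for $k=2$, and vanishes otherwise (see \cite{bss}). Here
$$\chi(g)=\tfrac1{12}\la g^{-1}\dd g\wedge[g^{-1}\dd g\wedge g^{-1}\dd g]\ra,\qquad \Omega(g,g')=\tfrac12\la g^{-1}\dd g\wedge\dd g'g'^{-1}\ra .$$
These forms satisfy $\dd\Omega=\delta\chi$ and $\delta\Omega=0$.

The invariant $\hat\lambda$ is pulled back from a differential character on this model \cite{dhz}. As $\C/\Z$ is divisible, the character extends from cycles to chains. We obtain smooth normalized singular cochains $c_k$ of degree $3-k$ on $\cN_k$, with values in $\C/\Z$, such that
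\begin{equation}\label{descent}
\dd c_1=\chi,\qquad \dd c_2=\Omega-\delta c_1,\qquad \dd c_3=\delta c_2,\qquad \delta c_3=0 .
\end{equation}
Forms are regarded as cochains by integration. We say that $(c_1,c_2,c_3)$ \emph{represents} $\lambda$. It may be changed by any coboundary $(-\dd e_1,\ \delta e_1+\dd e_2,\ \delta e_2)$; when $e_k$ is given only on an open subset of $\cN_k$, we extend it by zero. Conversely, any solution of \eqref{descent} is a differential character with the same curvature. It therefore represents a level with the same bilinear form as $\lambda$.

\section{Local combinatorial data}

Until Section \ref{disc} we consider simplices of $G^\circ$ only.

\subsection{Edges and triangles}
Put
$$\xi_i(a)=\varphi_i\mat{1&1/a\\0&1},\qquad y_i(t)=\varphi_i\mat{1&0\\t&1},\qquad n_i(t)=\varphi_i\mat{0&-1/t\\t&0}=\bar s_i\,\alpha_i^\vee(t).$$
For $h\in T$ and $j\neq i$ we have
\begin{gather}
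y_i(t)h=h\,y_i(\alpha_i(h)t),\qquad \xi_i(a)h=h\,\xi_i(\alpha_i(h)a),\qquad \xi_j(a)y_i(t)=y_i(t)\xi_j(a),\label{comm}\\
\xi_i(a)y_i(t)=y_i\Big(\frac{at}{a+t}\Big)\cdot n_i(a)^{-1}n_i(a+t)\cdot\xi_i(a+t),\label{exch}\\
y_i(t)=\xi_i(t)n_i(t)\xi_i(t).\label{flip}
\end{gather}
The middle factor of \eqref{exch} lies in $T$. A use of \eqref{exch} requires $a+t\neq0$. We call it an \emph{exchange} of index $i$ and \emph{cross-ratio} $z=a/(a+t)$.

For a reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$, put $y_\bi(t)=y_{i_1}(t_1)\cdots y_{i_N}(t_N)$ and define $n_\bi(t)$ likewise. Put $\xi_\bi(a)=\xi_{i_N}(a_N)\cdots\xi_{i_1}(a_1)$, in the reverse order. We use two known facts. The maps $y_\bi$ and $\xi_\bi$ embed $(\C^*)^N$ as Zariski open subsets of $U_-$ and $U$ \cite{fz}. The set $y_\bi(\R_{>0}^N)$ is independent of $\bi$ and stable under products \cite{lu}.

We have $n_\bi(t)=\bar w_0\prod_k\nu_k(t_k)$, where $\bar w_0=\bar s_{i_1}\cdots\bar s_{i_N}$ and $\nu_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}^\vee$. Using \eqref{flip} and $U=U_{\alpha_i}\cdot(U\cap\bar s_iU\bar s_i^{-1})$, one gets by induction
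\begin{equation}\label{bruhat}
y_\bi(t)\in U\,n_\bi(t)\,U.
\end{equation}

An edge $(g_j,g_k)$ is \emph{regular} if $g_{jk}\in U\bar w_0h_{jk}U$ for some $h_{jk}\in T$, which is then unique. Consider a simplex with regular edges. After a left translation, and right multiplications by elements of $U$, it takes the unique normal form
\begin{equation}\label{normal}
g_0=(\bar w_0h_{01})^{-1},\quad g_1=1,\quad g_j=u_j\eta_j\quad(j\ge2),\qquad u_j\in U_-,\quad \eta_j=h_{01}^{-1}h_{0j}.
\end{equation}
A triangle is \emph{regular} for $\bi$ if moreover $u_2=y_\bi(t)$ with $t\in(\C^*)^N$. Its \emph{coordinates} are $(h_{01},h_{02},t)$. They range over a torus with cocharacter lattice $\Lambda=Y\oplus Y\oplus\Z^N$. If $x=(x_{01},x_{02},x_1,\dots,x_N)\in\Lambda\otimes\C$ is a logarithm of the coordinates, then by \eqref{bruhat}
$$x^\circ_{12}=x_{02}-x_{01}+\sum_kx_k\nu_k$$
is a logarithm of $h_{12}$.

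\subsection{The cross-ratios of a tetrahedron}\label{cross}
We first describe how to \emph{straighten} $y_\bi(t)$. Suppose that, up to a left factor in $U$, it has been written as
$$n\cdot\xi_{i_{k-1}}(\ast)\cdots\xi_{i_1}(\ast)\cdot y_{i_k}(t_k)\cdots y_{i_N}(t_N),\qquad n\in\bar s_{i_1}\cdots\bar s_{i_{k-1}}T .$$
Move $y_{i_k}$ across the letters $\xi$ by \eqref{comm} and \eqref{exch}. Then apply \eqref{flip} to it and discard the first factor, which $n$ conjugates into $U$. Finally move the torus elements to the left. After $N$ steps we have $y_\bi(t)\in U\bar w_0X$ with $X\in T\xi_\bi(a)$ for some $a$.

Now fix two reduced words $\bi,\bj$. Consider a tetrahedron whose faces $012$, $013$ are regular for $\bi$ and whose faces $023$, $123$ are regular for $\bj$. Denote their parameters by $t^{012}$, $t^{013}$, $t^{023}$, $t^{123}$. In the normal form \eqref{normal} we have $u_2=y_\bi(t^{012})$, $u_3=y_\bi(t^{013})$ and
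\begin{equation}\label{prod}
u_3=u_2\cdot\eta_2\,y_\bj(t^{023})\,\eta_2^{-1}.
\end{equation}
Write $u_j=u_j'\bar w_0X_j$ with $u'_j\in U$ and $X_j\in B$. Translating the face $123$ by $(u_2'\bar w_0h_{12})^{-1}$ puts it in normal form, and \eqref{prod} becomes
\begin{equation}\label{key}
X_2\cdot\eta_2\,y_\bj(t^{023})\,\eta_2^{-1}=h_{12}\,y_\bj(t^{123})\,h_{12}^{-1}\cdot X_3 .
\end{equation}
We perform three computations.
\begin{itemize}
\item[(a)] Straighten $u_2$, which gives $X_2\in T\xi_\bi(a)$.
\item[(b)] Straighten $u_3$, which gives $X_3\in T\xi_\bi(a')$.
\item[(c)] In the left hand side of \eqref{key}, move the letters $y$ to the left, one after the other.
\end{itemize}
By uniqueness of the factorizations, (c) ends with the right hand side of \eqref{key}, with the parameters $a'$ found in (b).

\begin{definition}
The tetrahedron is \emph{regular} if no sum $a+t$ vanishes in these computations. Its \emph{cross-ratios} are those of all the exchanges performed, listed with repetitions. The \emph{weight} $d_z$ of an exchange of index $i$ is $d_i$ in (a) and (c), and $-d_i$ in (b).
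\end{definition}

Multiplying the $g_j$ on the right by elements of $B$ only conjugates $u_2$ and $u_3$ by a common element of $T$. Hence regularity and the cross-ratios depend only on the flags $g_jB$.

Call a tetrahedron \emph{positive} if all $h_{0j}$ lie in $Y\otimes\R_{>0}$ and $t^{012}$, $t^{023}$ are positive. Then $t^{013}$ is positive by \eqref{prod}. As the rules involve no subtraction, the tetrahedron is regular, and all the parameters and all the $h_{jk}$ are positive. In particular regular tetrahedra form a non-empty Zariski open set.

Let $\cU$ be the multiplicative group of functions on this set generated by the coordinates of the four faces and by all the parameters occurring in (a), (b), (c). It contains $z$ and $1-z$ for each cross-ratio $z$. By positivity it is free abelian, and we regard the $h_{jk}$ as elements of $Y\otimes\cU$.

\begin{definition}
A \emph{flattening} of a regular tetrahedron $g$ is a homomorphism $x:\cU\to\C$ such that $x(f)$ is a logarithm of $f(g)$ for all $f\in\cU$.
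\end{definition}
Flattenings exist because $\cU$ is free. Positive tetrahedra have a standard one.

\subsection{The symbol of a triangle}
For an abelian group $\cU$, let $K$ be the quotient of $\cU\otimes\cU$ by the elements $f\otimes f'+f'\otimes f$. We write $f\wedge f'$ for the class of $f\otimes f'$. Note that $f\wedge f$ is killed by 2 but need not vanish. For $h=y(f)$ and $h'=y'(f')$ put $b(h\wedge h')=b(y,y')f\wedge f'$, and extend this bilinearly to $Y\otimes\cU$.

Let $\cH$ be the group of symbols $[h]\{c\}$, with $h\in Y\otimes\cU$ and $c\in K$ central, subject to
$$[h][h']=[hh']\{b(h\wedge h')\}.$$
With $K_2$ in place of $K$, this is the group used in \cite{mat,bd}. The elements $A_i(f)=[\alpha_i^\vee(f)]$ satisfy, for $h\in\cH$,
$$A_i(f)A_i(f')=A_i(ff')\{d_i\,f\wedge f'\},\qquad hA_i(f)=A_i(f)h\{d_i\,\alpha_i(h)\wedge f\}.$$
With $p=\alpha_i(h)$ and $p'=\alpha_i(h')$, these relations give $A_i(p)^{-1}h'A_i(p')^{-1}=h'A_i(pp')^{-1}$. Therefore
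$$h^{s_i}=h\,A_i(\alpha_i(h))^{-1}$$
defines an automorphism of $\cH$. Let $\cH^+$ be the semidirect product of $\cH$ with the free group on the $s_i$, where $s_i^{-1}hs_i=h^{s_i}$. Put $\tilde n_i(f)=s_iA_i(f)$.

\begin{lemma}\label{rank1}
We have $h^{-1}\tilde n_i(f)h=\tilde n_i(\alpha_i(h)f)$ for $h\in\cH$. If $a,t,a+t\in\cU$ and $z=a/(a+t)$, then
$$\tilde n_i(tz)\,\tilde n_i(a)^{-1}\tilde n_i(a+t)=\tilde n_i(t)\{d_i\,z\wedge(1-z)\}.$$
\end{lemma}
\begin{proof}
With $p=\alpha_i(h)$, we have $h^{-1}\tilde n_i(f)h=s_iA_i(p)h^{-1}A_i(f)h=s_iA_i(pf)$. Next, $A_i(a)^{-1}A_i(a+t)=A_i(z^{-1})\{d_i\,a\wedge z\}$ and $A_i(tz)A_i(z^{-1})=A_i(t)\{-d_i(tz)\wedge z\}$. It remains to note that $tz/a=1-z$.
\end{proof}

Write $\tilde n_\bi(t)=\tilde n_{i_1}(t_1)\cdots\tilde n_{i_N}(t_N)=s_\bi H_\bi(t)$, with $s_\bi=s_{i_1}\cdots s_{i_N}$ and $H_\bi(t)\in\cH$. Taking for $\cU$ the monomials in the coordinates of a triangle, we define its \emph{symbol} $W\in K$ by
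\begin{equation}\label{defW}
\tilde n_\bi(t)\,[h_{01}]^{-1}[h_{02}]=s_\bi\,[h_{12}]\,\{W\}.
\end{equation}
To write it out, put $v_k=\nu_k(t_k)$ for $k\le N$ and $v_{N+1}=h_{01}^{-1}h_{02}$. For $l\ge k$ put $\nu_{k,l}=s_{i_l}\cdots s_{i_{k+1}}\alpha^\vee_{i_k}$. Since $[y(f)]^{s_i}=[(s_iy)(f)]\{b(s_iy,y-s_iy)f\wedge f\}$, we find
\begin{equation}\label{W}
\begin{gathered}
W=\sum_{k<l\le N+1}b(v_k\wedge v_l)-b(h_{01}\wedge v_{N+1})+\sum_{k\le N}\varrho_k\,t_k\wedge t_k,\\
\varrho_k=\sum_{k<l\le N}b(\nu_{k,l},\nu_{k,l-1}-\nu_{k,l}).
\end{gathered}
\end{equation}

\begin{proposition}\label{symbol}
In the group $K$ attached to regular tetrahedra,
$$W_{123}-W_{023}+W_{013}-W_{012}=\sum_zd_z\,z\wedge(1-z),$$
where the sum runs over the cross-ratios.
\end{proposition}
\begin{proof}
We repeat (a), (b), (c) formally, on words whose letters are the $y_i(t)$, the $\xi_i(a)$ and elements of $\cH^+$, writing $\tilde n_i$ for $n_i$ in the rules. A word has two values in $\cH^+$. The value $E_y$ is obtained by replacing $y_i(t)$ with $\tilde n_i(t)$ and deleting the letters $\xi$. The value $E_\xi$ is obtained by replacing $\xi_i(a)$ with $\tilde n_i(a)^{-1}$ and deleting the letters $y$.

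By Lemma \ref{rank1}, the rules \eqref{comm} preserve both values. So does the replacement of $y_i(t)$ by $\tilde n_i(t)\xi_i(t)$. An exchange preserves $E_\xi$ and multiplies $E_y$ by $\{d_i\,z\wedge(1-z)\}$. Let $\Sigma_a,\Sigma_b,\Sigma_c$ be the sums of these terms in the three computations.

Computation (a) starts with $E_\xi=1$ and ends with a word $n\,\xi_\bi(a)$, so $n=\tilde n_\bi(a)$. Comparing the values $E_y$, and arguing in the same way for (b), we get
\begin{equation}\label{str}
H_\bi(a)=H_\bi(t^{012})\{\Sigma_a\},\qquad H_\bi(a')=H_\bi(t^{013})\{\Sigma_b\}.
\end{equation}
Put $\tilde\eta_j=[h_{01}]^{-1}[h_{0j}]$ and start (c) from $H_\bi(a)\xi_\bi(a)\tilde\eta_2y_\bj(t^{023})\tilde\eta_2^{-1}$. Here $E_\xi=s_\bi^{-1}$, so the final word ends with $H_\bi(a')\xi_\bi(a')$. Comparing the values $E_y$ gives
$$H_\bi(a)\,\tilde\eta_2\,\tilde n_\bj(t^{023})\,\tilde\eta_2^{-1}\{\Sigma_c\}=[h_{12}]\,\tilde n_\bj(t^{123})\,[h_{12}]^{-1}H_\bi(a').$$
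Multiply on the right by $\tilde\eta_3$ and use \eqref{str} and \eqref{defW}. Each side becomes $[h_{12}]s_\bj[h_{23}]$ times a central element. These central elements are $W_{012}+W_{023}+\Sigma_a+\Sigma_c$ and $W_{123}+W_{013}+\Sigma_b$.
\end{proof}

\subsection{Disconnected groups}\label{disc}
From now on a word $\bi$ is fixed. To a simplex $g$ of $G$ we associate the simplex $g^\circ=(g_j\,\iota(\gamma_{0j})^{-1})_j$ of $G^\circ$.

An edge is regular if $g^\circ$ is, and $h_{01}$ is that of $g^\circ$. A triangle is regular if $g^\circ$ is regular for the word $\gamma_{01}\bi$, and it has the coordinates of $g^\circ$. A tetrahedron is regular if $g^\circ$ is regular for the words $\gamma_{01}\bi,\gamma_{02}\bi$, and it has the cross-ratios and the flattenings of $g^\circ$. Let $C_k\subset\cN_k$ be the set of regular simplices for $k\le3$, and let $C_4$ be the set of simplices with regular faces. Each $C_k$ is Zariski open and dense. The components of $C_1$ and $C_2$ are products of their coordinate tori with affine spaces.

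The \emph{rescaling} $g_j\mapsto g_j\exp\mu_j$ of a triangle translates the logarithms of its coordinates by
$$\mu^\sharp=\big(\gamma_{01}\mu_1-w_0\mu_0,\ \gamma_{02}\mu_2-w_0\mu_0,\ \alpha_{i_1}(\mu_1),\dots,\alpha_{i_N}(\mu_1)\big).$$

The operation $g\mapsto g^\circ$ commutes with $\partial_j$ for $j\ge1$. For $\partial_0$, write
$$g_j=g_j^\circ\,\iota(\gamma_{01})\iota(\gamma_{1j})\exp\zeta_{01j}.$$
This shows that $\partial_0g$ is the rescaling by $(\zeta_{01j})_{j\geq1}$ of a simplex associated to $\gamma_{01}^{-1}\partial_0(g^\circ)$. In particular the faces of a regular simplex are regular.

For a triangle we put $x_{12}=\gamma_{01}^{-1}x^\circ_{12}$. This is a logarithm of $h_{12}$ up to an additive constant. We also put $\gamma x=(\gamma x_{01},\gamma x_{02},x_1,\dots,x_N)$, the word being changed by $\gamma$.

A flattening $x$ of a tetrahedron $g$ gives logarithms $x^{\circ(j)}$ of the faces of $g^\circ$. It therefore gives logarithms of the faces $\partial_jg$, namely
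$$x^{(j)}=x^{\circ(j)}\quad(j\ge1),\qquad x^{(0)}=\gamma_{01}^{-1}x^{\circ(0)}+s,\qquad s=(0,\zeta_{012},\zeta_{013})^\sharp .$$
For a homomorphism $m:\cU\to\Z$ we define $m^{(j)}\in\Lambda$ in the same way, without the term $s$. Both faces containing the edge $jk$ then assign to it the vector $m_{jk}=\gamma_{0j}^{-1}m^\circ_{jk}\in Y$, where $m^\circ_{jk}$ is the value of $m$ on the element $h_{jk}$ of $g^\circ$.

\section{The invariant of a tetrahedron}

\subsection{The 1-skeleton}
On any manifold, the pairs made of a map to $G$ and a 2-form are a group for the law
$$(g,\beta)(g',\beta')=(gg',\beta+\beta'-\Omega(g,g')).$$
The pairs with $\dd\beta=\chi(g)$ form a subgroup. This is the Polyakov-Wiegmann formula; see \cite{gw}.

Write $\ul g=(g,0)$, so that $\ul g^{-1}=\ul{g^{-1}}$. Since $\la\fb,\mathfrak u\ra=0$, the lift $u\mapsto\ul u$ is multiplicative on maps to $U$, or to any conjugate of $U$ by the Weyl group. It also commutes with conjugation by maps to the normalizer of $T$. The relation \eqref{flip} lifts too, because a holomorphic 2-form in one variable is zero.

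For $h=\exp\ell$ with values in $T$ we set $[h]=(h,\frac12b(\dd\ell\wedge\dd\ell))$. When $\cU$ is a group of functions, this extends to a homomorphism from $\cH^+$ to the group of pairs, with
$$\{f\wedge f'\}\mapsto\Big(1,-\frac{\dd f}{2i\pi f}\wedge\frac{\dd f'}{2i\pi f'}\Big),\qquad s_i\mapsto(\bar s_i,0).$$
Indeed the law of $\cH$ follows from $\la\dd\ell\wedge\dd\ell'\ra=b(\dd\ell\wedge\dd\ell')-b(\dd\ell'\wedge\dd\ell)$, and the action of $s_i$ follows from $\la\dd\ell\wedge\dd\alpha_i(\ell)\,\alpha_i^\vee\ra=0$. The proof of \eqref{bruhat} now gives
\begin{equation}\label{bruhat2}
\ul{y_\bi(t)}\in\ul U\,\tilde n_\bi(t)\,\ul U.
\end{equation}

A point of $C_1$ is uniquely written $g=u\,\bar w_0\,h\,\iota(\gamma)\,u'$ with $u,u'\in U$. We define a 2-form $\beta$ on $C_1$, with $\dd\beta=\chi$, by
$$\hat g=(g,\beta)=\ul u\;\ul{\bar w_0}\;[h]\;\ul{\iota(\gamma)}\;\ul{u'}.$$

\begin{lemma}\label{resc}
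Let $g$ be a map to $C_1$ with $h=\exp\ell$, and let $r_0,r_1$ be maps to $\tilde B$. Put $p=w_0\mu(r_0)$, $q=\gamma\mu(r_1)$ and $g'=r_0^{-1}gr_1$. Then $\ell'=\ell-p+q$ is a logarithm of $h'$, and $\hat g'=\ul{r_0}^{-1}\,\hat g\,\ul{r_1}\cdot(1,E)$ where
$$E=b(\dd\ell\wedge\dd q)-b(\dd p\wedge\dd\ell)+\tfrac12b(\dd p\wedge\dd p)+\tfrac12b(\dd q\wedge\dd q)-b(\dd p\wedge\dd q).$$
\end{lemma}
\begin{proof}
The unipotent factors can be moved to the two ends without changing the 2-forms. Hence $E$ is the difference between $\frac12b(\dd\ell'\wedge\dd\ell')$ and the 2-form of $\ul{\exp(-p)}\,[h]\,\ul{\exp q}$. The latter is $\frac12b(\dd\ell\wedge\dd\ell)+\frac12\la\dd p\wedge\dd\ell\ra-\frac12\la\dd(\ell-p)\wedge\dd q\ra$. Expanding gives the result.
\end{proof}

\subsection{The 2-skeleton}
A \emph{refinement} of an integral alternating form $\omega$ on a lattice is a map $\sigma$ to $\C/\Z$ such that $\sigma(m+m')=\sigma(m)+\sigma(m')+\frac12\omega(m,m')$. Refinements exist, and any two differ by a character. An element $\sum f\wedge f'$ of $K$ defines, on homomorphisms from $\cU$ to $\Z$, the form $\sum\big(m(f)m'(f')-m(f')m'(f)\big)$ and its refinement $\frac12\sum m(f)m(f')$.

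Let $\omega^\circ,\sigma^\circ$ be the form and the refinement on $\Lambda$ defined by the symbol \eqref{W} of $g^\circ$. For a triangle of $G$ we set
\begin{equation}\label{omega}
\omega(x,x')=\omega^\circ(x,x')-b_{\gamma_{01}}(x_{12},x'_{12}).
\end{equation}
We also view $\omega$ as an invariant 2-form on the coordinate torus, and hence as a form on $C_2$. For $v\in\ft$ and $\mu\in\ft^3$ put
$$J_{jk}(v,\mu)=b(v,\gamma_{jk}\mu_k)+b(w_0\mu_j,v).$$
The symbol $\sum_{jk}^\pm$ denotes the sum over the edges $01$, $02$, $12$ with signs $+,-,+$.

\begin{proposition}\label{curv}
On $C_2$ we have $\delta\beta-\Omega=\omega$. Moreover
\begin{equation}\label{moment}
\omega(x,\mu^\sharp)={\textstyle\sum_{jk}^\pm}J_{jk}(x_{jk},\mu).
\end{equation}
\end{proposition}
\begin{proof}
By definition $\hat g_{01}\hat g_{12}=\hat g_{02}\cdot(1,\delta\beta-\Omega)$. The last factor is unchanged when the $g_j$ are multiplied on the right by maps to $U$. For a triangle of $G^\circ$ we may thus use the normal form \eqref{normal}, in which $g_{02}=(g_{01}u_2g_{01}^{-1})\bar w_0h_{02}$. Then
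$$\hat g_{01}^{-1}\hat g_{02}=\ul{y_\bi(t)}\,[h_{01}]^{-1}[h_{02}]=\hat g_{12}\cdot(1,-\omega^\circ)$$
by \eqref{bruhat2} and \eqref{defW}. For a general triangle, the lifts $\hat g_{jk}$ are those of $g^\circ$ multiplied by constants, with one exception: on the edge $12$ the form $\frac12b(\dd x^\circ_{12}\wedge\dd x^\circ_{12})$ is replaced by $\frac12b(\dd x_{12}\wedge\dd x_{12})$. This accounts for the second term of \eqref{omega}.

By Lemma \ref{resc}, the pull-back of $\omega$ under $(x,\mu)\mapsto x+\mu^\sharp$ is $\omega+\sum^\pm_{jk}E_{jk}$. Evaluating it on the vectors $(x,0)$ and $(0,\mu)$ gives \eqref{moment}.
\end{proof}

Given a refinement $\sigma$ of $\omega$ on each component of $C_2$, put
\begin{equation}\label{tau}
\tau(x,x+m)=\tfrac12\omega(x,m)+\sigma(m)\in\C/\Z\qquad(x\in\Lambda\otimes\C,\ m\in\Lambda).
\end{equation}
Then $\tau(x,x')+\tau(x',x'')=\tau(x,x'')$. Choose a logarithm $\Log g$ of the coordinates of each $g\in C_2$, with no continuity condition. For a path from $g$ to $g'$, with a continuous logarithm going from $x$ to $x'$, put
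$$c_\sigma(\text{path})=-\tfrac12\int\omega(x,\dd x)+\tau(x',\Log g')-\tau(x,\Log g).$$
This does not depend on the continuous logarithm, and $\dd c_\sigma=-\omega$. If $\psi$ is a character of $\Lambda$, then $c_{\sigma+\psi}-c_\sigma$ is a cocycle of class $-\psi$ in $H^1(C_2,\C/\Z)$.

For each $\gamma\in\Gamma$, let $\ep_\gamma:Y\to\C/\Z$ be a refinement of $b_\gamma$ \emph{which vanishes on the simple coroots}. Such refinements exist because the simple coroots are linearly independent and $\C/\Z$ is divisible. They define a refinement of $\omega$:
\begin{equation}\label{sigma}
\sigma_\ep(m)=\sigma^\circ(m)-\ep_{\gamma_{01}}(m_{12})-b(m_{12},\gamma_{12}\zeta_{012}).
\end{equation}

\begin{lemma}\label{equiv}
For triangles of $G^\circ$ and any reduced word,
\begin{align*}
\omega^\circ(\gamma x,\gamma x')-\omega^\circ(x,x')&={\textstyle\sum^\pm_{jk}}b_\gamma(x_{jk},x'_{jk}),\\
\sigma^\circ(\gamma m)-\sigma^\circ(m)&={\textstyle\sum^\pm_{jk}}\ep_\gamma(m_{jk}).
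\end{align*}
\end{lemma}
\begin{proof}
The left hand sides are given by \eqref{W} with $b_\gamma$ in place of $b$. The first identity follows by expanding $h_{12}=v_1\cdots v_{N+1}$ and $h_{02}=h_{01}v_{N+1}$, since $b_\gamma$ is alternating. The two sides of the second identity therefore differ by a character. Both vanish on $(y,y,0)$ and on $(0,y,0)$. On the $k$-th basis vector of $\Z^N$, the right hand side is
$$\ep_\gamma(\nu_k)=\sum_{l>k}\big(\ep_\gamma(\nu_{k,l})-\ep_\gamma(\nu_{k,l-1})\big)=\tfrac12\sum_{l>k}b_\gamma(\nu_{k,l},\nu_{k,l-1}-\nu_{k,l}),$$
because $\nu_{k,k}$ and $\nu_{k,l-1}-\nu_{k,l}$ are multiples of simple coroots. This is the left hand side.
\end{proof}

\subsection{The local invariant and its derivative}
Let $u,v$ be logarithms of $z$ and $1-z$. For $z\notin[1,\infty)$, let $v_0$ be the principal logarithm of $1-z$ and put
$$\cR(u,v)=\frac{\mathrm{Li}_2(z)}{4\pi^2}+\frac{uv}{2}-uv_0-\frac1{24}\in\C/\Z .$$
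The jumps across the cut cancel modulo $\Z$, so $\cR$ extends holomorphically to all such pairs $(u,v)$. It is the extended Rogers dilogarithm of \cite{ne,gz}. From the formula,
\begin{equation}\label{rogers}
\dd\cR=-\tfrac12(u\,\dd v-v\,\dd u),\qquad \cR(u+m,v+n)=\cR(u,v)+\tfrac12(un-vm+mn).
\end{equation}
For $0<z<1$ and standard logarithms, $\cR$ tends to $0$ as $z\to1$.

\begin{definition}
Given $\kappa:\Gamma^3\to\C/\Z$, the \emph{local invariant} of a regular tetrahedron $g$ with flattening $x$ is
\begin{equation}\label{S}
S(x)=\sum_zd_z\,\cR\big(x(z),x(1-z)\big)-\tfrac12\omega(s,x^{(0)})+\kappa(\gamma_{01},\gamma_{12},\gamma_{23}).
\end{equation}
Given $\sigma$, we also put $\bar S(x)=S(x)+\sum_j(-1)^j\tau(x^{(j)},\Log\partial_jg)$.
\end{definition}

\begin{proposition}\label{deriv}
Write $\sigma=\sigma_\ep+\psi$, where $\psi$ is a character of $\Lambda$ on each component of $C_2$. Along any continuous path of flattened tetrahedra, $\dd\bar S=\delta c_\sigma$. For any $m:\cU\to\Z$,
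$$\bar S(x+m)-\bar S(x)=\Theta_{\gamma_{01},\gamma_{12}}(m_{23})-\sum_j(-1)^j\psi(m^{(j)}),$$
where $\Theta_{\gamma,\gamma'}(y)=\ep_\gamma(\gamma'y)+\ep_{\gamma'}(y)-\ep_{\gamma\gamma'}(y)+\la y,\zeta(\gamma,\gamma')\ra$. The map $\Theta_{\gamma,\gamma'}$ is a character of $Y$ which vanishes on the coroots.
\end{proposition}
\begin{proof}
The last assertion follows from $b_{\gamma\gamma'}(y,y')=b_\gamma(\gamma'y,\gamma'y')+b_{\gamma'}(y,y')$ and $\la\alpha_i^\vee,\zeta\ra=d_i\alpha_i(\zeta)\in\Z$.

Let $\bar x^{(j)}$ be $x^{(j)}$ without the term $s$. Apply Lemma \ref{equiv}, with $\gamma=\gamma_{01}$, to the face $123$. The resulting terms on the edges $12$ and $13$ cancel those which \eqref{omega} and \eqref{sigma} put on the faces $012$ and $013$. With Proposition \ref{symbol} we get, for all homomorphisms $x,x':\cU\to\C$ and $m:\cU\to\Z$,
\begin{align}
\sum_zd_z\big(x(z)x'(1-z)-x(1-z)x'(z)\big)&=\sum_j(-1)^j\omega(\bar x^{(j)},\bar x'^{(j)}),\label{id1}\\
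\tfrac12\sum_zd_z\,m(z)m(1-z)&=\delta\sigma_\ep+\delta F+\Theta(m_{23})-\la m_{23},\zeta_{012}\ra .\label{id2}
\end{align}
Here $\Theta=\Theta_{\gamma_{01},\gamma_{12}}$, $F(m)=b(m_{12},\gamma_{12}\zeta_{012})$, and $\delta$ denotes the alternating sum of the values on the $m^{(j)}$.

By \eqref{rogers} and \eqref{id1} we have $\dd S=-\frac12\sum_j(-1)^j\omega(x^{(j)},\dd x^{(j)})$, which is the first assertion. By \eqref{rogers}, \eqref{id1} and \eqref{id2},
$$\bar S(x+m)-\bar S(x)=\Theta(m_{23})-\delta\psi+\big[\omega(m^{(0)},s)+\delta F-\la m_{23},\zeta_{012}\ra\big].$$
Finally \eqref{moment} gives
$$\omega(m^{(0)},s)+\delta F=b\big(m_{23},\gamma_{23}(\zeta_{013}+\zeta_{123}-\zeta_{023})\big)+b(w_0\zeta_{012},m_{23}).$$
By \eqref{zeta} this equals $\la m_{23},\zeta_{012}\ra$ modulo $\Z$, so the bracket vanishes.
\end{proof}

When $\Theta=0$ and $\sigma=\sigma_\ep$, the quantity $\bar S$ is thus a function on $C_3$.

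\begin{proposition}\label{form}
There are $\ep$ with $\Theta=0$, a map $\kappa$, and a triple $(c_1,c_2,c_3)$ representing $\lambda$, such that $c_1=\beta$ on $C_1$, $c_2=c_{\sigma_\ep}$ on $C_2$ and $c_3=\bar S$ on $C_3$.
\end{proposition}
\begin{proof}
Start from any representative. Cohomology is taken with coefficients in $\C/\Z$.

{\bf Edges.} The cochain $c_1-\beta$ is a 2-cocycle on $C_1$. By Proposition \ref{curv}, $\delta(c_1-\beta)=-\omega-\dd c_2$, whose class is zero because $\omega$ is integral. Given $y,y'\in Y$, evaluate this class on the 2-torus $h_{01}=\exp(uy)$, $h_{02}=\exp(uy+u'y')$, where $u,u'\in\R/\Z$ and $t$ is constant. On this torus $h_{01}$ depends only on $u$, and $h_{12}$ only on $u'$. So only the edge $02$ contributes, and $c_1-\beta$ vanishes on $y\wedge y'$. These classes generate $H_2$ of each component of $C_1$. After adding a coboundary we may assume $c_1=\beta$ on $C_1$.

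{\bf Triangles.} Now $\dd c_2=-\omega$ on $C_2$. There is a refinement $\sigma$ for which the cocycle $c_2-c_\sigma$ has class zero, so we may assume $c_2=c_\sigma$. Taking for $e_1$ a cocycle on $C_1$, we remain free to change $\sigma$ by $\delta\theta$ for any $\theta\in H^1(C_1)$.

Choose any $\ep$ and write $\sigma=\sigma_\ep+\psi$, with $\psi\in H^1(C_2)$. Since $\dd c_3=\delta c_\sigma=\dd\bar S$, the quantity $\bar S$ returns to its initial value along any loop in $C_3$. By Proposition \ref{deriv},
\begin{equation}\label{dpsi}
\delta\psi=\Theta_{\gamma_{01},\gamma_{12}}(m_{23})\quad\text{in }H^1(C_3).
\end{equation}

{\bf Residues.} A class in $H^1$ of a dense Zariski open subset of a smooth variety has a residue divisor, whose coefficients are its values on meridians. The class extends to the whole variety if and only if this divisor is zero.

In each component of $\cN_1$, the complement of $C_1$ is a union of Schubert divisors, one for each $i$. The curve $\bar w_0\bar s_i^{-1}y_i(t)$ is transverse to the $i$-th divisor and has $h=\alpha_i^\vee(t)$. So the meridians are the simple coroots. Hence the right hand side of \eqref{dpsi} has no residue, and the residue $Z$ of $\psi$ satisfies
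$$Z(g_1,g_2,g_3)-Z(g_0,g_2,g_3)+Z(g_0,g_1,g_3)-Z(g_0,g_1,g_2)=0 .$$
Say that a prime divisor \emph{involves} $g_j$ if it is not stable under right multiplication of $g_j$ by $G^\circ$. A component of $Z$ involving three vertices could not cancel in this equation. By left invariance, every component involves at least two. So $Z=Z_{01}+Z_{02}+Z_{12}$, where $Z_{jk}$ is pulled back from the edge $jk$ and may depend on the connected component containing the third vertex.

The part of the equation involving $g_0,g_1$ shows that $Z_{01}=Z'(g_0,g_1)$ for a single divisor $Z'$ on $\cN_1$. The parts involving $g_0,g_2$ and $g_1,g_2$ then give $Z=\delta Z'$. The support of $Z'$ avoids $C_1$, since $C_2\to C_1$ is onto. As the simple coroots are independent, $Z'$ is the residue of some $\theta\in H^1(C_1)$. After subtracting $\delta\theta$, the class $\psi$ extends to $\cN_2$.

{\bf Characters.} The group $H_1(G^\circ)$ is the quotient of $Y$ by the coroots. Thus
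$$\psi=\psi'_{\gamma_{01},\gamma_{02}}(m_{01})+\psi''_{\gamma_{01},\gamma_{02}}(m_{12}),$$
where $\psi',\psi''$ are characters of $H_1(G^\circ)$. Equation \eqref{dpsi} now holds on $\cN_3$. There $m_{01},m_{12},m_{23}$ are independent elements of $H_1(G^\circ)$, and $m_{jl}=m_{jk}+\gamma_{jk}m_{kl}$.

The coefficient of $m_{01}$ gives $\psi'_{\gamma_{01},\gamma_{03}}=\psi'_{\gamma_{01},\gamma_{02}}+\psi'_{\gamma_{02},\gamma_{03}}$. Hence $\psi'_{\gamma,\gamma'}=\theta_\gamma-\theta_{\gamma'}$ with $\theta_\gamma=\psi'_{\gamma,1}$, and subtracting $\delta\theta$ makes $\psi'=0$. The coefficient of $m_{12}$ then shows that $\psi''$ depends only on $\gamma_{01}$. Replacing $\ep_\gamma$ by $\ep_\gamma-\psi''_\gamma$, we obtain $\sigma=\sigma_\ep$. Since $m_{23}$ takes all values in $Y$ on loops which rescale $g_3$, equation \eqref{dpsi} now says that $\Theta=0$.

{\bf Tetrahedra.} The function $c_3-\bar S$ is constant on each component of $C_3$. We absorb it into $\kappa$.
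\end{proof}

\section{Global data}

\subsection{Triangulations and their subdivisions}
A \emph{branched triangulation} of $M$ is a finite family of tetrahedra with ordered vertices, whose faces are glued in pairs by increasing maps, such that $M$ is the complement of a neighbourhood of the vertices. We put $o_\Delta=1$ if the ordering of $\Delta$ gives the orientation of $M$, and $o_\Delta=-1$ otherwise. Each face $f$ occurs twice in the form $\partial_j\Delta$. We denote by $\Delta^\pm$ the occurrence for which $(-1)^jo_\Delta=\pm1$.

For each simplex $c$ of dimension $k\geq1$, let $c^*$ be the dual cell. Thickening the faces and the edges gives a polyhedral decomposition
$$M=\bigcup_c\Delta^k\times c^*,$$
in which $\partial M$ is the union of the cells $\{\text{vertex}\}\times c^*$. We orient $c^*$ so that $\Delta^k\times c^*$ has the orientation of $M$. Then the segment $f^*$ goes from $\Delta^+$ to $\Delta^-$, and it appears with the sign $(-1)^j$ in the boundary of the polygon $(\partial_jf)^*$.

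Given $(P,\tilde P)$, choose a point of $\tilde P$, called a \emph{frame}, at each corner of each tetrahedron. Parallel transport inside the tetrahedron turns its four frames into a point of $\cN_3$. We say that the triangulation is \emph{regular} if all these points lie in $C_3$. This does not depend on the frames. As in \cite{gtz}, regularity can always be achieved.

\begin{proposition}\label{subdiv}
Take any triangulation of $M$, branched or not, and any $(P,\tilde P)$. Remove balls around the new vertices of the barycentric subdivision. For generic boundary structures on the new spheres, the subdivision is branched and regular.
\end{proposition}
\begin{proof}
Order the vertices by the dimension of the simplex of which they are the barycenter, and choose frames at the new vertices in this order. We require that all edges and tetrahedra be regular, and that all triangles be regular and admit a straightening. Each requirement is a Zariski open condition on the frame at the last vertex, so it suffices to see that it is non-empty.

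This is clear for edges. For triangles it holds because $t$ is arbitrary and positive values can be straightened. For a tetrahedron, the three new faces have just been treated. In computation (c), the sums $a+t$ are rational functions of $t^{023}$ which do not vanish at $t^{023}=0$.
\end{proof}

\subsection{Flattenings and face terms}\label{flat}
On a regular branched triangulation with frames, we make the following choices, with \emph{no compatibility condition}.
\begin{itemize}
\item[-] For each tetrahedron $\Delta$, a flattening $x_\Delta$.
\item[-] For each edge, a logarithm $\ell$ of $h_{01}$ for one pair of frames $(g_0,g_1)$ at its ends. For any other pair $(g_0r_0,g_1r_1)$, with $r_j\in\tilde B$, we use $\ell-w_0\mu(r_0)+\gamma_{01}\mu(r_1)$.
\end{itemize}
A face $f$ receives logarithms $x_f^\pm$ from the flattenings of $\Delta^\pm$. Its edges have logarithms $\ell^+_{jk}$ relative to the frames of $\Delta^+$. After parallel transport along $\{j\}\times f^*$, the two frames at its $j$-th corner are related by $g_j^-=g_j^+r_j$ with $r_j\in\tilde B$. Put $\mu_f=(\mu(r_0),\mu(r_1),\mu(r_2))$; these vectors record the logarithmic holonomy of the boundary. The \emph{face term} is
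\begin{equation}\label{K}
K_f=\tau\big(x_f^++\mu_f^\sharp,\ x_f^-\big)-\tfrac12{\textstyle\sum^\pm_{jk}}J_{jk}\big((x_f^+)_{jk}-\ell^+_{jk},\ \mu_f\big),
\end{equation}
where $\tau$ is defined by \eqref{tau} with $\sigma=\sigma_\ep$. If $\tilde P$ has holonomy in $U$, for instance if $\partial M$ consists of spheres, one can choose the frames so that $\mu_f=0$. Then $K_f=\tau(x_f^+,x_f^-)$.

\section{Computation of the Chern-Simons invariant}

To the elements $\gamma_{jk}$ of a 4-simplex we attach three vectors in the space $\Lambda\otimes\C$ of its face $234$:
$$p=(\zeta_{012},\zeta_{013},\zeta_{014})^\sharp,\qquad p'=(0,\zeta_{123},\zeta_{124})^\sharp,\qquad p''=(0,\zeta_{023},\zeta_{024})^\sharp.$$
By \eqref{zeta} we have $p''-p-p'\in\Lambda$.

\begin{definition}
A \emph{table} for the form $\la\cdot,\cdot\ra$ consists of refinements $\ep_\gamma$ of the forms $b_\gamma$, vanishing on the simple coroots, and of a map $\kappa:\Gamma^3\to\C/\Z$, such that
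\begin{gather}
\ep_{\gamma\gamma'}(y)=\ep_\gamma(\gamma'y)+\ep_{\gamma'}(y)+\la y,\zeta(\gamma,\gamma')\ra,\label{T1}\\
\delta\kappa+\tfrac12\omega(p,p')+\tau(p+p',p'')=0.\label{T2}
\end{gather}
\end{definition}

If $\zeta=0$, equation \eqref{T2} says that $\kappa$ is a 3-cocycle of $\Gamma$. If $G$ is connected, the only table is $\ep=0$, $\kappa=0$.

\begin{theorem}\label{main}
Let $G$ be a complex reductive group, not necessarily connected, and let $\lambda\in H^4(BG,\Z)$. There is a table $(\ep,\kappa)$ with the following property. For every compact oriented 3-manifold $M$, every flat $G$-bundle with boundary structure $(P,\tilde P)$, every regular branched triangulation and all choices in Section \ref{flat},
$$CS(P,\tilde P)=\sum_\Delta o_\Delta\,S(x_\Delta)+\sum_fK_f\quad\text{in }\C/\Z,$$
where $S$ and $K_f$ are given by \eqref{S} and \eqref{K}. Conversely, every table for the form of $\lambda$ computes in this way the invariant of a level having the same form.
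\end{theorem}

By Proposition \ref{subdiv}, the formula applies to every pair $(P,\tilde P)$. We prove it in Section \ref{fill} for the pair $(\ep,\kappa)$ of Proposition \ref{form}, which satisfies \eqref{T1}. Equation \eqref{T2} and the converse are proved in Section \ref{five}.

\subsection{Filling edges}\label{fill}
Extend the chosen frames to a section of $\tilde P$ over $\partial M$, smooth on each cell. Parallel transport along the simplices $\Delta^k\times\{\text{point}\}$ gives $k+1$ sections $g_0,\dots,g_k$ of $P$ over $\Delta^k\times c^*$. Their transition functions depend only on the point of $c^*$. We obtain maps $c^*\to C_k$, which assemble into a classifying map $M\to BG$ sending $\partial M$ to the base point. We extend it by the constant map on the manifold $M'$ of Section \ref{def}. After reparametrizing the cells near their boundaries, all connections below are smooth.

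Let $A'$ be the pull-back of the universal connection. Then
$$\hat\lambda(A')=\sum_\Delta o_\Delta c_3(\Delta)+\sum_fc_2(f^*)+\sum_ec_1(e^*).$$
We compare $A'$, by means of \eqref{trans}, with the connection $A$ which is the flat one on $M$ and is $A''$ on $M'$. The contribution of $M'$ is $\int_{M'}cs(A'')$, which is subtracted in the definition of $CS$.

On $\Delta^k\times c^*$, in the frame $g_0$, both connections involve only the differentials of $c^*$. The integrand of \eqref{trans} contains at least two of them, so it vanishes for $k=2,3$. For $k=1$ we have $A'=-\phi_1\,\dd g_{01}g_{01}^{-1}$, while $A$ is a form $A_0$ on $e^*$. The contribution of this cell is $-\frac12\int_{e^*}\la A_0\wedge\dd g_{01}g_{01}^{-1}\ra$. By Proposition \ref{form},
\begin{equation}\label{sum}
CS(P,\tilde P)=\sum_\Delta o_\Delta\bar S(\Delta)+\sum_fc_{\sigma_\ep}(f^*)+\sum_e\int_{e^*}\Big(\beta-\tfrac12\la A_0\wedge\dd g_{01}g_{01}^{-1}\ra\Big).
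\end{equation}

Over $e^*$ the sections $g_0,g_1$ differ from flat sections by maps $r_0,r_1$ to $\tilde B$. Thus $A_0=r_0^{-1}\dd r_0$ and $g_{01}=r_0^{-1}gr_1$ with $g$ constant. The last integrand of \eqref{sum} is the 2-form of the pair $\ul{r_0}\,\hat g_{01}$, and this pair equals $(gr_1,E)$ by Lemma \ref{resc}. Since $\dd\ell=0$ in that lemma,
$$E=\tfrac12\,\dd\big(J_{01}(\ell',\dd\mu)\big),$$
where $\mu_j=\mu(r_j)$ and $\ell'$ is the chosen logarithm of the edge relative to $(g_0,g_1)$. By Stokes' formula, the last sum of \eqref{sum} is
$$\tfrac12\sum_f\int_{f^*}{\textstyle\sum^\pm_{jk}}J_{jk}(\ell'_{jk},\dd\mu).$$

Along $f^*$, measure $\mu$ from the frames of $\Delta^+$, so that it goes from $0$ to $\mu_f$. Then $x=x_f^++\mu^\sharp$ is a continuous logarithm of the face. In \eqref{sum}, the four terms which contain the function $\Log$ on $f$ add up to $\tau(x_f^++\mu_f^\sharp,x_f^-)$. By \eqref{moment}, the remaining part of $c_{\sigma_\ep}(f^*)$ is
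$$-\tfrac12\int_{f^*}{\textstyle\sum^\pm_{jk}}J_{jk}(x_{jk},\dd\mu).$$
The difference $x_{jk}-\ell'_{jk}$ is constant along $f^*$, equal to $(x_f^+)_{jk}-\ell^+_{jk}$. So the two integrals add up to the second term of \eqref{K}, and the formula is proved.

\subsection{The 5-term relation}\label{five}

\begin{proposition}\label{fiveterm}
If \eqref{T1} holds, then $\delta\bar S$ is equal on $C_4$ to the left hand side of \eqref{T2}.
\end{proposition}
\begin{proof}
Since $\dd\,\delta\bar S=\delta\delta c_{\sigma_\ep}=0$, the function $\delta\bar S$ is constant on each component of $C_4$. We evaluate it on simplices $g$ such that $g^\circ$ has positive $h_{0j}$ and positive $t^{012},t^{023},t^{034}$. The triangle $jkl$ of $g^\circ$ is given the word $\gamma_{0k}\bi$. By \eqref{prod}, the four faces of $g^\circ$ containing the vertex $0$ are positive. Hence all its triangles are positive, and so is the fifth face.

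Consider first the alternating sum of the five sums of dilogarithms, with standard logarithms. Its differential is zero by Proposition \ref{symbol} and \eqref{rogers}. Let $t^{034}$ tend to $0$. Then the flag $g^\circ_4B$ tends to $g^\circ_3B$, and $t^{134}$, $t^{234}$ tend to $0$. The terms of $0124$ tend to those of $0123$ and cancel them. In each of $0134$, $0234$, $1234$, the terms from (a) and (b) cancel in the limit, and the cross-ratios from (c) tend to $1$. So the alternating sum is zero.

Give the faces $\partial_jg$, for $j\ge1$, their standard flattenings. By Section \ref{disc}, $\partial_0g$ is obtained from a simplex with a standard flattening by the rescaling $(\zeta_{01j})_j$. We transport the flattening along this rescaling, which does not change the dilogarithms. Each triangle then receives the same logarithm from its two tetrahedra, except $234$. The latter receives $\bar x+p+p'$ from $1234$ and $\bar x+p''$ from $0234$, where $\bar x$ is a standard logarithm. Therefore
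$$\delta\bar S=\delta\kappa+\tfrac12\omega(p,p')+\tau(p+p',p'')+L,$$
where $L$ collects the terms which are linear in the standard logarithms.

By \eqref{moment}, $L$ is a linear form in the standard logarithms $\ell_{jk}$ of the ten edges of $g^\circ$. It is constant on a Zariski dense set of simplices, namely the positive ones, so the rational form $\dd L$ vanishes. Its residues along the Schubert divisors of the edge $jk$ show that the coefficient of $\ell_{jk}$ vanishes on the coroots. Modulo the span of the coroots we have $\ell_{jk}=\ell_{0k}-\ell_{0j}$. So $L$ is a linear form in the independent variables $\ell_{0j}$. Being constant, it is zero.
\end{proof}

Since $\delta c_3=0$, the pair $(\ep,\kappa)$ of Proposition \ref{form} is a table.

For the converse, let $(\ep',\kappa')$ be another table, with function $\bar S'$. The class of the cocycle $c_{\sigma_{\ep'}}-c_{\sigma_\ep}$ is $(\ep'-\ep)_{\gamma_{01}}(m_{12})$. It extends to $\cN_2$ because $\ep'_\gamma-\ep_\gamma$ is a character vanishing on the coroots. So we can write $c_{\sigma_{\ep'}}-c_{\sigma_\ep}=c_2'+\dd e_2$ on $C_2$, where $c_2'$ is a cocycle on $\cN_2$.

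The function $c_3'=\bar S'-\bar S-\delta e_2$ satisfies $\dd c_3'=\delta c_2'$ on $C_3$. The inclusion $C_3\subset\cN_3$ is bijective on components and surjective on $H_1$, so $c_3'$ extends to a primitive of $\delta c_2'$ on $\cN_3$. Then $\delta c_3'$ is locally constant on $\cN_4$, and it vanishes on $C_4$ by Proposition \ref{fiveterm}. Thus
$$(c_1,\ c_2+c_2'+\dd e_2,\ c_3+c_3'+\delta e_2)$$
solves \eqref{descent}. It represents a level with the same form as $\lambda$, and it restricts to $(\beta,c_{\sigma_{\ep'}},\bar S')$. Section \ref{fill} applies to it, which completes the proof of Theorem \ref{main}. \qed

\subsection{The number of dilogarithms}
Let $G$ be connected and simple, with all $d_i>0$. The \emph{total weight} of our formula is $\sum_z|d_z|$. If the letter $i$ occurs $N_i$ times in $\bi$, it equals $\sum_id_iN_i(2N_i-1)$. Let $D$ be the Bloch-Wigner function. We have
$$\mathrm{Im}\,\cR(u,v)=\frac{D(z)}{4\pi^2}-\tfrac12(\mathrm{Re}\,u\ \mathrm{Im}\,v-\mathrm{Im}\,u\ \mathrm{Re}\,v).$$
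Suppose that $\tilde P$ has trivial holonomy and that the frames come from a flat section. By \eqref{id1}, the bilinear terms cancel the imaginary parts of the $K_f$, and we obtain
\begin{equation}\label{vol}
4\pi^2\,\mathrm{Im}\,CS(P,\tilde P)=\sum_\Delta o_\Delta\sum_zd_z\,D(z).
\end{equation}
Let $2\rho^\vee$ be the sum of the positive coroots. The first item below is Gromov's argument, used in the same way for $\SL(n,\C)$ in \cite{bbi}; see also \cite{dm}.

\begin{proposition}
\begin{itemize}
\item[(i)] Any formula of the form \eqref{vol}, with real weights $d_z$ and rational functions $z$ on $\cN_3$, valid for generic frames, has total weight at least $Q(2\rho^\vee)$.
\item[(ii)] If $G$ is not of type $A$, a suitable word gives a total weight less than $3\,Q(2\rho^\vee)$.
\item[(iii)] If $G$ is of type $A_{n-1}$, then for a suitable word $S$ is a sum of $\binom{n+1}{3}$ terms $d_1\cR$, of total weight $Q(2\rho^\vee)$. This holds on a dense Zariski open set, with logarithms continued from positive tetrahedra.
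\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $M_0$ be a closed hyperbolic manifold. Lift its holonomy to $\SL(2,\C)$ and compose it with the principal homomorphism to $G$, which pulls $\lambda$ back to $Q(2\rho^\vee)c_2$. Then $4\pi^2|\mathrm{Im}\,CS|=Q(2\rho^\vee)\mathrm{Vol}(M_0)$; see \cite{gtz}. Let $\epsilon>0$. By the theorem of Gromov and Thurston \cite{gr}, some multiple $k[M_0]$ is represented by a singular cycle with at most $(1+\epsilon)k\,\mathrm{Vol}(M_0)/\max|D|$ simplices.

Take 24 copies of each simplex, one for each bijective colouring of its vertices by four colours. The coloured faces still cancel in pairs. Gluing them gives a branched triangulation which maps to $M_0$ with degree $24k$. Each of its tetrahedra has four distinct vertices, so the frames can be chosen generic. Apply \eqref{vol} to it and let $\epsilon\to0$.

(ii) The Coxeter number $h$ is even, and $w_0$ is the power $h/2$ of a bipartite Coxeter element. This gives $N_i=h/2$ and the total weight $\binom h2\sum d_i$. On the other hand $Q(2\rho^\vee)=\frac{h(h+1)}6\sum d_i$, as one checks on the tables of root systems.

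(iii) Take $\bi=(1,\dots,n-1)(1,\dots,n-2)\cdots(1)$. Let $\bi'$ be the word for which the letters of $\xi_{\bi'}$ read $(n-1,\dots,1)(n-1,\dots,2)\cdots(n-1)$. By \cite{fz2}, the non-constant minors of $\xi_{\bi'}(a)\in\SL(n,\C)$ on the first $k$ rows and $k$ consecutive columns are related to the parameters $a$ by an invertible monomial map. Conjugating by the antidiagonal matrix, we see that the minors of $y_\bi(t)$ on the last $k$ rows and consecutive columns are monomials in $t$.

Write $y_\bi(t)=u\,n_\bi(t)X$ with $u,X\in U$. The minors of $X$ on the first $k$ rows are ratios of minors of $y_\bi(t)$ on the last $k$ rows. Hence $X=\xi_{\bi'}(a)$, where the $a$ are Laurent monomials in $t$.

By \eqref{bruhat2} we have $\ul X\in\ul{U_-}\,\tilde n_\bi(t)^{-1}\ul{U_-}$. The relation $\xi_i(a)=y_i(a)n_i(a)^{-1}y_i(a)$ gives in the same way $\ul X\in\ul{U_-}\,\tilde n_{\bi'}(a)^{-1}\ul{U_-}$. So $H_{\bi'}(a)$ and $H_\bi(t)$ differ by a combination of symbols $t_k\wedge t_l$ whose 2-form is zero, that is, by a torsion element.

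We may therefore skip (a) and (b) and perform (c) with $\xi_{\bi'}$. This takes $\sum i(n-i)=\binom{n+1}3$ exchanges, and Proposition \ref{symbol} still holds modulo torsion. The new sum of dilogarithms has the same differential as $S$. Both tend to $0$ on positive tetrahedra when $t^{023}\to0$, so they are equal.
\end{proof}

\subsection{Examples}
{\bf Finite groups.} Here $\Lambda=0$, a table is a 3-cocycle $\kappa$, and $CS=\sum_\Delta o_\Delta\kappa(\Delta)$. This is the formula of \cite{dw}.

{\bf Rank one.} For $\SL(2,\C)$ and $\lambda=c_2$ there is one cross-ratio, $z=h_{03}h_{12}/h_{02}h_{13}$, and $\cU$ is free on the six $h_{jk}$. We can define the flattenings by the logarithms chosen on the edges. All face terms then vanish, and $CS=\sum_\Delta o_\Delta\cR$. This is the formula of \cite{ma}, up to the convention relating orderings and orientations.

For $\PGL(2,\C)$ and the generating level we have $Y=\Z$, $\alpha^\vee=2$ and $b(y,y')=yy'$. Then $S=4\cR$ and $W=(t^2/h_{01})\wedge(h_{02}/h_{01})$. With the face terms given by this symbol, the formula holds for holonomies which do not lift to $\SL(2,\C)$.

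{\bf A non-split group.} Let $G$ be the normalizer of the diagonal torus in $\SL(2,\C)$, with the level $c_2$. Then $G^\circ=\C^*$, $\Gamma=\{1,\gamma\}$ acts by $-1$, and $\zeta(\gamma,\gamma)=\frac12$. There are no dilogarithms, and $W=-h_{01}\wedge(h_{02}/h_{01})$. The pair $\ep=0$, $\kappa=0$ is a table. It computes the level $c_2$, because $BG$ fibres over $B\SL(2,\C)$ with fibre homotopic to $\R P^2$, so that $H^4(BG,\Z)$ has no torsion.

The element $g=\iota(\gamma)$ has order 4. It defines a flat bundle on a lens space whose fundamental cycle is $\sum_{k=0}^3(1,g,g^{k+1},g^{k+2})$. Taking all logarithms of the $h_{0j}$ in $[0,1)$, only the faces $\partial_0$ contribute, and we find:
$$\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
s&(0,-\frac12)&(-\frac12,0)&(0,-\frac12)&(-\frac12,0)\\[2pt]
x^{(0)}&(0,-1)&(-1,-\frac12)&(-\frac12,-\frac12)&(-\frac12,0)\\[2pt]
\Log&(0,0)&(0,\frac12)&(\frac12,\frac12)&(\frac12,0)\\[2pt]
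\bar S&0&\frac38&-\frac18&0
\end{array}$$
Hence $CS=\frac14$. In $\SL(2,\C)$ the element $g$ is conjugate to $\mathrm{diag}(i,-i)$. For that element, the formula for the group $\C^*$ gives the four terms $0,0,-\frac14,\frac12$, whose sum is again $\frac14$.

\begin{thebibliography}{99}
\bibitem{bss} R. Bott, H. Shulman, J. Stasheff, On the de Rham theory of certain classifying spaces, Adv. Math. 20 (1976).
\bibitem{bd} J.-L. Brylinski, P. Deligne, Central extensions of reductive groups by $K_2$, Publ. Math. IH\'ES 94 (2001).
\bibitem{bbi} M. Bucher, M. Burger, A. Iozzi, The bounded Borel class and 3-manifold groups, Duke Math. J. 167 (2018).
\bibitem{chs} J. Cheeger, J. Simons, Differential characters and geometric invariants, Lecture Notes in Math. 1167 (1985).
\bibitem{cs} S. S. Chern, J. Simons, Characteristic forms and geometric invariants, Ann. of Math. 99 (1974).
\bibitem{dm} C. De la Cruz Mengual, The degree-three bounded cohomology of complex Lie groups of classical type, arXiv:2304.00607.
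\bibitem{dw} R. Dijkgraaf, E. Witten, Topological gauge theories and group cohomology, Comm. Math. Phys. 129 (1990).
\bibitem{du} J. Dupont, The dilogarithm as a characteristic class for flat bundles, J. Pure Appl. Algebra 44 (1987).
\bibitem{dhz} J. Dupont, R. Hain, S. Zucker, Regulators and characteristic classes of flat bundles, CRM Proc. Lecture Notes 24 (2000).
\bibitem{dz} J. Dupont, C. Zickert, A dilogarithmic formula for the Cheeger-Chern-Simons class, Geom. Topol. 10 (2006).
\bibitem{fg} V. Fock, A. Goncharov, Cluster ensembles, quantization and the dilogarithm, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{fz} S. Fomin, A. Zelevinsky, Double Bruhat cells and total positivity, J. Amer. Math. Soc. 12 (1999).
\bibitem{fz2} S. Fomin, A. Zelevinsky, Total positivity: tests and parametrizations, Math. Intelligencer 22 (2000).
\bibitem{fn} D. Freed, A. Neitzke, 3d spectral networks and classical Chern-Simons theory, arXiv:2208.07420.
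\bibitem{gtz} S. Garoufalidis, D. Thurston, C. Zickert, The complex volume of $\SL(n,\C)$-representations of 3-manifolds, Duke Math. J. 164 (2015).
\bibitem{gw} K. Gawedzki, K. Waldorf, Polyakov-Wiegmann formula and multiplicative gerbes, arXiv:0908.1130.
\bibitem{gz} S. Goette, C. Zickert, The extended Bloch group and the Cheeger-Chern-Simons class, Geom. Topol. 11 (2007).
\bibitem{gk} A. Goncharov, O. Kislinskyi, Cluster construction of the second motivic Chern class, arXiv:2105.06426.
\bibitem{gs} A. Goncharov, L. Shen, Quantum geometry of moduli spaces of local systems and representation theory, arXiv:1904.10491.
\bibitem{gr} M. Gromov, Volume and bounded cohomology, Publ. Math. IH\'ES 56 (1982).
\bibitem{lu} G. Lusztig, Total positivity in reductive groups, in Lie theory and geometry, Progr. Math. 123 (1994).
\bibitem{ma} J. March\'e, Geometric interpretation of simplicial formulas for the Chern-Simons invariant, arXiv:1011.3139.
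\bibitem{mat} H. Matsumoto, Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es, Ann. Sci. \'Ec. Norm. Sup\'er. 2 (1969).
\bibitem{ne} W. Neumann, Extended Bloch group and the Cheeger-Chern-Simons class, Geom. Topol. 8 (2004).
\end{thebibliography}

\end{document}
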